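# Exact Laws for Temperature-Controlled Resonances in a Heteronuclear Quantum Gas Mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent numerical study found that heating a Fermi gas can drive two heavy impurities through a scattering resonance. We treat the same model analytically. We prove that at least as many temperature-controlled resonances (TCRs) occur as there are impurity bound states at zero temperature, for any mass ratio, interaction strength and cutoff. For very heavy impurities, the first resonance is independent of the cutoff and moves strictly toward unitarity on heating. A closed formula locates it to within 2.3% at every temperature in this limit. At unitarity, in the nondegenerate gas, we obtain the scattering length in closed form. Its poles form an Efimov ladder, tied to the vacuum trimer energies by a universal ratio. For positive interspecies scattering length, we show that heating can also create a bound state.

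*Introduction.—* A single-channel resonance occurs when a bound state of a potential reaches threshold. To use one as a tool, we need to know when it exists, where it lies, and which way it moves. These questions are delicate for fermion-mediated potentials, which are singular at short distance and oscillate at long distance. In particular, heating does not weaken such a potential at every separation.

At zero temperature, the Casimir-like interaction between heavy impurities is well understood [1–3]. Its bound states obey a discrete scaling law involving the Fermi momentum [4], and they produce resonances in the impurity scattering [5]. Cai *et al.* observed a mediated resonance in a $^{133}$Cs–$^6$Li mixture and estimated its zero-temperature position from the Ruderman–Kittel–Kasuya–Yosida (RKKY) potential [6]. Yang *et al.* then extended the interaction to finite temperature and identified the TCR [7]. Their evidence is numerical and concerns one mixture, and their comparison with experiment uses a cutoff fitted at each temperature. To our knowledge, no existence criterion or analytic law for the TCR position is available.

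In this Letter, we derive both, keeping the cutoff fixed. We also prove the direction of the thermal shift for very heavy impurities, and we find a ladder of TCRs and an inverse TCR. The proofs are in the Supplementary Material. The numbers we derive are evaluations of the displayed formulas.

*Existence of temperature-controlled resonances.—* We use the Born–Oppenheimer model of Ref. [7], in units $\hbar=k_{\rm B}=2m_{\rm F}=1$. Two impurities of mass $m_{\rm I}=\eta m_{\rm F}$ interact with an ideal Fermi gas through the scattering length $a_{\rm IF}=1/\alpha$. The gas has fixed density $n=k_{\rm F}^3/6\pi^2$, chemical potential $\mu(T)$, fugacity $z=e^{\mu/T}$ and Fermi function $f(E)$, with $E=k^2$.

The potential $V_{\rm eff}(R,T)$ is the grand potential at impurity separation $R$, minus its value at infinite separation. Its bound-state and continuum parts combine into one sum,

$$
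V_{\rm eff}=-T\sum_{l\in\mathbb Z}\ln\left[1-\frac{e^{-2\kappa_lR}}{R^2(\kappa_l-\alpha)^2}\right],\qquad \kappa_l=\sqrt{-\mu-i\pi T(2l+1)},\tag{1}
$$

with ${\rm Re}\,\kappa_l>0$. Related determinant representations are known at zero temperature [3] and in one dimension [8].

The zero-energy radial wave function obeys

$$
u''=\tfrac{\eta}{2}V_{\rm eff}\,u,\qquad u(R_0)=0,\tag{2}
$$

where $R_0$ is the cutoff. At large distance $u\propto R-a_{\rm eff}$. Let $c=0.5671\ldots$ solve $c=e^{-c}$, and define

$$
\gamma=\eta c^2/2,\qquad s=\sqrt{\gamma-1/4}.
$$

The Efimov exponent $s$ is real and positive for $\eta>1/(2c^2)\approx1.55$.

**Theorem 1.** *Fix $\eta$, $\alpha$, $R_0$ and $n$, and let $N_0$ be the number of $s$-wave impurity bound states at $T=0$. Then $a_{\rm eff}(T)$ is meromorphic for $T>0$ and has at least $N_0$ poles at which it changes sign. There is no pole above a finite temperature $T_{\max}$, which can be chosen the same for all $\alpha\le0$. At unitarity, with $\gamma>1/4$, one has $N_0\ge j$ whenever*

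$$
k_{\rm F}R_0<\left(\frac{27\pi}{2\eta}\right)^{1/3}\exp\left[\frac{\arg\Gamma(1+2is/3)-j\pi}{s}\right].\tag{3}
$$

Here $\arg\Gamma$ is the continuous branch that vanishes at $s=0$. For Cs–Li, $\eta=22.1$ and $s=1.818$, so $k_{\rm F}R_0<0.19$ guarantees a TCR. This covers all the fitted cutoffs of Ref. [7], which range from 0.047 to 0.17. Each further reduction by a factor $e^{\pi/s}=5.63$ guarantees one more TCR.

*A cutoff-free resonance line.—* Very heavy impurities first bind at weak coupling. There $V_{\rm eff}\simeq-a_{\rm IF}^2W$, where $W$ is the thermal RKKY profile. Define

$$
W(R)=\frac{1}{\pi R^2}\int_0^\infty f(E)\sin(2kR)\,dE,\qquad
\Lambda(T)=\sup_{u(0)=0}\frac{\int_0^\infty Wu^2\,dR}{\int_0^\infty u'^2\,dR}.\tag{4}
$$

The function $\Lambda$ depends on neither $\eta$ nor $R_0$. Let $a_1(T)$ be the negative $a_{\rm IF}$ of smallest modulus at which the full model, Eqs. (1) and (2), is resonant.

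**Theorem 2.** *(a) Let $T>0$ and $\varepsilon=128\pi nR_0$. If $\eta R_0^2(\Lambda-\varepsilon)>8$, then $a_1$ exists and*

$$
\left|\frac{2}{\eta a_1^2}-\Lambda(T)\right|\le\varepsilon.\tag{5}
$$

*(b) At fixed density, $\Lambda(T)$ is strictly decreasing on $0\le T<\infty$.*

*(c) At every temperature,*

$$
\frac{\ln5}{\pi[\zeta(3/2)-1]}\le\frac{\Lambda(T)}{T\ln(1+z)}\le\frac1\pi\sqrt{\frac{8\ln2-2}{3}}.\tag{6}
$$

The two constants are $0.3177$ and $0.3460$. At $T=0$ the denominator is read as $E_{\rm F}$. Taking $\eta\to\infty$ and then $R_0\to0$, and restoring units, we obtain

$$
\boxed{a_1(T)=-\frac{C(T)\,\hbar}{\sqrt{2m_{\rm I}k_{\rm B}T\ln(1+z)}},\qquad 2.40<C(T)<2.51.}\tag{7}
$$

Setting $C=2.455$ is therefore accurate to 2.3% from the degenerate to the classical gas. At $T=0$, Eq. (7) has the form found in Ref. [6], whose quoted coefficient 2.40 sits at the lower end of our interval. At high temperature it gives $|a_1|\propto T^{1/4}$.

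Part (b) proves, in this limit, the drift toward unitarity reported in Ref. [7]. For each attraction stronger than the zero-temperature threshold, the last bound state disappears at exactly one temperature. The proof works in momentum space, where the oscillating potential becomes a positive, decreasing kernel.

The size of the drift is also fixed. At $T=T_{\rm F}$ one has $\ln(1+z)=0.6825$, so Eqs. (6) and (S8) give

$$
1.21<a_1(T_{\rm F})/a_1(0)<1.27.
$$

*Efimov ladder in temperature.—* At unitarity, a fermion bound to both impurities has energy $-c^2/R^2$. When $\mu<0$, this level crosses the chemical potential at $R_\mu=c/\sqrt{|\mu|}$. It is mostly filled for $R<R_\mu$ and mostly empty beyond. Heating thus shortens the Efimov potential while leaving its core intact, and the bound states leave one at a time.

The expansion parameter is $\tau=T/|\mu|=1/\ln(1/z)$. For $0<x\le1$, define

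$$
Y(x)=x^{1/2+is}\,{}_0F_1\!\left(;1+is;\tfrac{\gamma}{4}x^2\right),\qquad A-iB=\frac{Y(1)}{Y'(1)}.\tag{8}
$$

Let $\vartheta(x)=\arg Y(x)=s\ln x+O(x^2)$, and choose $\Theta=\arg Y'(1)$ in the interval $(\vartheta(1),\vartheta(1)+\pi)$. Define $1>x_1>x_2>\cdots$ by $\vartheta(x_j)=\Theta-j\pi$.

**Theorem 3.** *Let $\alpha=0$ and $\gamma>1/4$, and fix $x_*\in(x_1,1)$. There is a $z_0>0$ such that the following holds for $z<z_0$. No resonance has $R_0/R_\mu>x_*$. For $R_0/R_\mu\le x_*$,*

$$
\begin{aligned}
a_{\rm eff}&=R_\mu\left\{1-A+O(\tau^2)+[B+O(\tau^2)]\cot\Phi\right\},\\
\Phi&=\Theta-\vartheta(R_0/R_\mu)+\frac{\pi^2\gamma B}{12}\tau^2+O(\tau^4).
\end{aligned}\tag{9}
$$

*Both $z_0$ and the error constants are independent of $R_0$ and $n$. The phase $\Phi$ decreases strictly with $T$. For each $j\ge1$ and sufficiently small $k_{\rm F}R_0$, there is exactly one temperature $T_j$ in this range with $\Phi=j\pi$. It is a simple pole of $a_{\rm eff}$, and*

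$$
|\mu(T_j)|=(cx_j/R_0)^2\,[1+O(\tau^2)].\tag{10}
$$

For Cs–Li, $A=0.440$, $B=0.484$, $\Theta=0.471$ and $x_1=0.233$.

The cutoff can be eliminated in favor of the vacuum trimer energies $E_j$ of the same model. Taking the dilute limit and then large $j$ gives

$$
\boxed{\frac{\mu(T_j)}{\mu(T_{j+1})}\to e^{2\pi/s},\qquad
\frac{\mu(T_j)}{E_j}\to\frac{\gamma}{4}\,e^{2[\Theta-\arg\Gamma(1+is)]/s}.}\tag{11}
$$

For Cs–Li these ratios are $31.7$ and $1.48$. Since $|\mu|\simeq T\ln[\tfrac{3\sqrt\pi}{4}(T/T_{\rm F})^{3/2}]$, a vacuum trimer energy and the density determine the resonance temperature with no fitted parameter.

*Inverse resonance.—* For $a_{\rm IF}>0$, a cold gas binds a fermion to each isolated impurity. When the impurities approach, the odd orbital rises in energy and opposes binding. Heating lowers $\mu$, empties this orbital, and removes the repulsion.

**Theorem 4.** *For $\gamma>1/4$ there is an open interval of positive $a_{\rm IF}/R_0$ with the following property. At sufficiently low density, heating first creates an impurity bound state at one TCR and then removes it at another.*

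*Conclusions.—* We have obtained an existence criterion for TCRs, a monotonic cutoff-free resonance line, a universal Efimov ladder, and an inverse resonance.

These results concern the model of Ref. [7], which neglects recoil and damping [9] and evaluates scattering at zero energy. It also assumes that the bound orbitals are thermally occupied. That assumption is essential for Theorems 3 and 4, whereas no such orbital occurs in Theorem 2.

The Cs–Li experiment at $T\lesssim T_{\rm F}$ lies outside the controlled ranges of Eqs. (7) and (9), so we claim no fit to it. Theorem 1 does apply there. It shows that, with a fixed cutoff, every resonance eventually leaves the attractive side. The model therefore cannot produce a resonance that saturates at the vacuum Efimov position, where the loss feature is seen in the thermal gas [6].

---

# Supplementary Material

Section 1 derives the representations of the potential. Section 2 proves Theorems 1 and 4, Section 3 proves Theorem 2, and Section 4 proves Theorem 3.

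We write $V=V_{\rm eff}$, $\lambda=\eta/2$ and $(y)_+=\max(y,0)$. The density constraint is $\int_0^\infty fk\,dE=4\pi^2n$. At fixed $n$, both $\mu$ and $z$ decrease with $T$.

## 1. Casimir-like interaction

For complex energy $\zeta$, let $\kappa=\sqrt{-\zeta}$ with ${\rm Re}\,\kappa>0$, and define

$$
D_\pm=\kappa-\alpha\mp\frac{e^{-\kappa R}}{R},\qquad D_0=\kappa-\alpha,\qquad D=\frac{D_+D_-}{D_0^2}.
$$

If ${\rm Im}\,\zeta>0$, then $\kappa=p-it$ with $p,t>0$. Hence ${\rm Im}\,D_0<0$ and

$$
{\rm Im}\,D_\pm=-t\mp e^{-pR}\sin(tR)/R<0.
$$

All three arguments can thus be taken in $(-\pi,0)$. By reflection, $\ln D$ is analytic off the real axis.

Consider the boundary values $-\arg D_\pm(E+i0)/\pi$.

- For $E<0$, $D_\pm$ is real, increases with $\kappa$, and vanishes at the bound-state wave number $\kappa_\pm$ when that state exists. The boundary value is 1 if the level lies below $E$, and 0 otherwise.
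- For $E>0$, $\kappa=-ik$. The boundary value is $\delta_\pm/\pi$, with $\tan\delta_\pm=-(kR\pm\sin kR)/(\alpha R\pm\cos kR)$.

These are the levels and phase shifts of Refs. [2,7]. The boundary values are continuous at $E=0$ for $R\ne|a_{\rm IF}|$, so they equal the integrated change in the density of states. Integrating the grand potential by parts and subtracting its limit at $R\to\infty$ gives

$$
V=-\int\xi(E)f(E)\,dE,\qquad \xi=-\frac1\pi{\rm Im}\ln D(E+i0),\qquad |\xi|\le2.\tag{S1}
$$

This equals $(2\pi i)^{-1}\int f\ln D\,d\zeta$, taken clockwise around the spectrum. Close the contour with large circles passing midway between the poles of $f$. On these circles $f$ is bounded and $\ln D=O(e^{-2R\,{\rm Re}\,\kappa}/|\zeta|)$, so their contribution vanishes by dominated convergence. Each pole of $f$ has residue $-T$, which proves Eq. (1).

For $\mu<0$, suppose that $0<\kappa_0<\sqrt{|\mu|}$ and that $\kappa_0$ exceeds every bound-state wave number. The contour can then be moved to the parabola ${\rm Re}\,\kappa=\kappa_0$ without crossing a pole:

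$$
V=\frac1\pi\int_{-\infty}^\infty f(-\kappa^2)\,\kappa\ln D\,dt,\qquad \kappa=\kappa_0-it.\tag{S2}
$$

At unitarity, Eq. (S1) becomes

$$
V=-T\ln\frac{1+ze^{c^2/(TR^2)}}{1+z}+\frac1\pi\int_0^\infty f(E)\,g(kR)\,dE,\qquad g(y)=\arg(y^2+e^{2iy}).\tag{S3}
$$

Since $y^2+\cos2y>0$, we have $|g|<\pi/2$. We also have $g(y)\le2y$. For $2y\le\pi$, this holds because adding a positive number to $e^{2iy}$ reduces its argument. For larger $y$ it follows from $|g|<\pi/2$.

## 2. Number of resonances

*Threshold criterion.* Near any $T>0$, including a small complex neighborhood, ${\rm Re}\,\kappa_l\ge{\rm const}\,(1+|l|)^{1/2}$. By Eq. (1), $V$ is analytic in $T$ and decays exponentially in $R$, locally uniformly. Iterating

$$
\varphi(R)=1+\lambda\int_R^\infty(R'-R)V(R')\varphi(R')\,dR'\tag{S4}
$$

gives a zero-energy solution that is analytic in $T$ and continuous in $\alpha$. Replacing the term 1 by $R$ gives a second solution $\chi$. Their Wronskian is 1, and

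$$
a_{\rm eff}=\chi(R_0)/\varphi(R_0).\tag{S5}
$$

By Sturm's oscillation theorem, the number $N(T)$ of bound states equals the number of zeros of $\varphi$ in $(R_0,\infty)$. These zeros are simple and move continuously. None can enter from infinity, where $\varphi\to1$. Thus $N$ changes only when a zero crosses $R_0$, and then by one. At such a crossing $\varphi(R_0)$ changes sign while $\chi(R_0)\ne0$, so $a_{\rm eff}$ diverges and changes sign.

*High temperature.* Fix $\kappa_0$ so large that $|1-D|\le1/2$ for ${\rm Re}\,\kappa\ge\kappa_0$ and $R\ge R_0$. On the contour in Eq. (S2), for large $T$,

$$
|\kappa\ln D|\le{\rm const}\,e^{-2\kappa_0R},\qquad |f|\le2z\,e^{(\kappa_0^2-t^2)/T}.
$$

Therefore $|V|\le{\rm const}\,z\sqrt T\,e^{-2\kappa_0R}$. Since $z=O(T^{-3/2})$, Eq. (S4) gives $\varphi\to1$ uniformly on $[R_0,\infty)$. Above some $T_{\max}$ there is neither a bound state nor a pole. In particular $\varphi(R_0)\not\equiv0$, so $a_{\rm eff}$ is meromorphic. For $\alpha\le0$ we have $|\kappa-\alpha|\ge|\kappa|$, so these bounds are uniform in $\alpha$.

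*Low temperature.* By Eq. (S1), $V(R,T)\to V(R,0)$ uniformly on $R\ge R_0$. Strictly negative eigenvalues persist, so $N(T)\ge N_0$ for small $T$. At least $N_0$ crossings must then occur below $T_{\max}$.

*Explicit count.* At $T=0$ and $\alpha=0$, Eq. (S3) and $g(y)\le2y$ give

$$
\lambda V\le-\gamma/R^2+\beta R,\qquad \beta=2\eta k_{\rm F}^3/3\pi.
$$

The decaying zero-energy solution for the right-hand side is $\sqrt R\,K_{i\nu}(y)$, with $\nu=2s/3$ and $y=\tfrac23\sqrt\beta R^{3/2}$. By the min–max principle, $N_0$ is at least its number of zeros beyond $R_0$.

Now $K_{i\nu}\propto{\rm Im}\,I_{i\nu}$, where

$$
I_{i\nu}(y)=\frac{(y/2)^{i\nu}}{\Gamma(1+i\nu)}F,\qquad F={}_0F_1(;1+i\nu;y^2/4).
$$

Let $\omega(y)=\arg I_{i\nu}(y)$, continued from $\nu=0$. Since $I_{i\nu}/I_0\to1$ at large $y$, we have $\omega(\infty)=0$. The Wronskian and the product formula for Bessel functions [10] give

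$$
\omega'=\frac{\nu}{y|F|^2},\qquad |F|^2=\sum_{m\ge0}\frac{(2m)!\,(y^2/4)^m}{m!^2\,|(1+i\nu)_m|^2}\ge1.
$$

The zeros therefore lie at $\omega=-\pi,-2\pi,\ldots$, and

$$
\omega(y)\le\nu\ln(y/2)-\arg\Gamma(1+i\nu),\tag{S6}
$$

with the difference vanishing as $y\to0$. Equation (3) states that the right-hand side is below $-j\pi$ at $R=R_0$. This proves Theorem 1. ∎

*Inverse resonance.* Fix $\alpha>0$, and let $n\to0$ at fixed $\mu=-q^2$, so that $T\to0$. By Eq. (S1), uniformly on $R\ge R_0$,

$$
V\to U_q=2(\alpha^2-q^2)_+-(\kappa_+^2-q^2)_+-(\kappa_-^2-q^2)_+.
$$

Here $\kappa_-=0$ where the odd orbital is absent. Because $\kappa_-<\alpha<\kappa_+$,

$$
U_\alpha=\alpha^2-\kappa_+^2,\qquad U_{\alpha/2}-U_\alpha=\tfrac34\alpha^2-(\kappa_-^2-\tfrac14\alpha^2)_+>0.
$$

Both potentials decay exponentially and behave as $-c^2/R^2$ at short distance. For $\gamma>1/4$, the solution $\varphi$ for each has a largest zero $R_q$. Sturm comparison gives $R_{\alpha/2}<R_\alpha$, and both lengths are proportional to $a_{\rm IF}$.

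Choose $R_{\alpha/2}<R_0<R_\alpha$. Then $U_\alpha$ has a bound state, which persists at small $n$. For $U_{\alpha/2}$, the solution $\varphi$ is strictly positive on $[R_0,\infty)$.

This positivity also persists. At $q=\alpha/2$, we have ${\rm Re}\,\kappa_l\ge\max(q,|\kappa_l|/\sqrt2)$, and $|\kappa_l-\alpha|$ is bounded away from zero. Equation (1) then gives $|V|\le{\rm const}\,e^{-qR}$ at large $R$, uniformly for small $T$. So $\varphi$ converges uniformly by Eq. (S4).

At low density, $N$ therefore equals 0 at $\mu=-\alpha^2/4$. It is at least 1 at the higher temperature where $\mu=-\alpha^2$, and it returns to 0 above $T_{\max}$. This proves Theorem 4. ∎

## 3. Weak-coupling resonance line

Write $Q_T[u]$ for the quotient in Eq. (4). We use Hardy's inequality, $\int u^2/R^2\le4\int u'^2$ for $u(0)=0$.

### (a) Reduction of the full model

Let $a=a_{\rm IF}\in[-R_0/2,0)$. No bound orbital exists for $R\ge R_0$. For $E>0$,

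$$
\xi=\frac1\pi\sum_{m\ge1}\frac{{\rm Im}\,\rho^m}{m},\qquad \rho=\frac{a^2}{R^2}\frac{e^{2ikR}}{(1-ik|a|)^2}.
$$

For $m=1$, use $|(1-ik|a|)^{-2}-1|\le2k|a|$. For $m\ge2$, the bound $0\le\arg\rho\le2k(R+|a|)$ on the continuous phase gives

$$
\sum_{m\ge2}\frac{|{\rm Im}\,\rho^m|}{m}\le2k(R+|a|)\sum_{m\ge2}\frac{a^{2m}}{R^{2m}}=\frac{2ka^4}{R^2(R-|a|)}\le\frac{2k|a|^3}{R^2}.
$$

Integrating against $f$ yields

$$
|V+a^2W|\le16\pi n|a|^3/R^2.
$$

By Hardy's inequality, replacing $W$ by $-V/a^2$ changes the quotient by at most $64\pi n|a|\le32\pi nR_0$.

Next, Eq. (4) gives $|W'|\le24\pi n/R^2$. Translating a trial function outward by $R_0$ thus changes $Q_T$ by at most $96\pi nR_0$. Imposing the hard core can lower the supremum by no more than this amount. The supremum $\Lambda_a$ for the full model therefore obeys $|\Lambda_a-\Lambda|\le\varepsilon$.

A bound state exists exactly when $\lambda a^2\Lambda_a>1$. A resonance requires $\lambda a^2\Lambda_a\ge1$, as one sees by using $\varphi$ as a trial function. There is thus neither if $\lambda a^2(\Lambda+\varepsilon)<1$, and there is a bound state if $\lambda a^2(\Lambda-\varepsilon)>1$. The hypothesis places the latter case within $|a|\le R_0/2$. By the threshold criterion, the first resonance lies between these two ranges, which proves Eq. (5).

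### (b) Upper bound and existence of a maximizer

We use the Birman–Schwinger method [11]. With $v=u'$, the numerator of $Q_T$ is $\langle v,\mathcal Kv\rangle$, where

$$
\mathcal K(r,r')=G(\max(r,r')),\qquad G(r)=\int_r^\infty W\,dR.
$$

Hence $\Lambda\le\|\mathcal K\|_{\rm HS}$, and $\|\mathcal K\|_{\rm HS}^2=2\int_0^\infty rG^2dr$.

For a filled Fermi sea with $k_{\rm F}=1$, integration by parts gives the Mellin transform

$$
M(t)=\int_0^\infty r^{it}G\,dr=\frac{2^{1-it}\,\Gamma(it)\sin(i\pi t/2)}{\pi(1+it)(2-it)}.
$$

Using $|\Gamma(it)|^2=\pi/(t\sinh\pi t)$ and Plancherel's theorem,

$$
\|\mathcal K\|_{\rm HS}^2=\frac1\pi\int_{-\infty}^\infty|M|^2dt=\frac4{\pi^2}\int_0^\infty\frac{\tanh(\pi t/2)\,dt}{t(1+t^2)(4+t^2)}.
$$

The expansion $\tanh(\pi t/2)/t=(4/\pi)\sum_{m=1,3,\ldots}(t^2+m^2)^{-1}$ gives

$$
\int_0^\infty\frac{\tanh(\pi t/2)\,dt}{t(t^2+b^2)}=\frac2b\sum_{m=1,3,\ldots}\frac1{m(m+b)}.
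$$

This equals $2\ln2$ for $b=1$ and $1/2$ for $b=2$. Thus $\|\mathcal K\|_{\rm HS}^2=(8\ln2-2)/3\pi^2$. By scaling, both $\Lambda$ and $\|\mathcal K\|_{\rm HS}$ are proportional to the Fermi energy of a filled sea.

Following Maldague [12], we write the thermal potential as a positive mixture,

$$
W=\int_0^\infty[-f'(E)]\,W_E\,dE,\tag{S7}
$$

where $W_E$ belongs to a filled sea of Fermi energy $E$. Since $\int_0^\infty(-f')E\,dE=\int_0^\infty f\,dE=T\ln(1+z)$, we obtain

$$
\Lambda(T)\le\Lambda(0)\,\frac{T\ln(1+z)}{E_{\rm F}}.\tag{S8}
$$

This proves the upper bound in Eq. (6).

Equation (S7) also shows that $\mathcal K$ is Hilbert–Schmidt at every temperature. Moreover $\Lambda>0$, because $W>0$ at small $R$. The supremum in Eq. (4) is therefore attained.

### (c) Strict monotonicity

Regard $\psi=u/R$ as a radial function in three dimensions. Up to a positive constant,

$$
Q_T=\frac{\iint\overline{\hat\psi(\mathbf p)}\,\hat W(\mathbf p-\mathbf p')\,\hat\psi(\mathbf p')\,d^3p\,d^3p'}{\int p^2|\hat\psi|^2\,d^3p}.
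$$

For a filled sea, $\hat W_E(p)=4kL(p/2k)$, where $L$ is the Lindhard function:

$$
L(y)=1-\sum_{m\ge1}\frac{y^{2m}}{4m^2-1}\quad(y\le1),\qquad L(y)=\sum_{m\ge1}\frac{y^{-2m}}{4m^2-1}\quad(y\ge1).
$$

It is positive and decreasing. By Eq. (S7), so is $\hat W$ at every temperature.

Replace $\hat\psi$ by the symmetric decreasing rearrangement of $|\hat\psi|$. The Riesz inequality [13] states that a convolution form with a nonnegative, symmetric decreasing kernel cannot decrease under this replacement. The denominator cannot increase, because its weight $p^2$ is increasing. We may therefore choose a maximizer whose $\hat\psi$ is nonnegative and radially nonincreasing.

For this maximizer, write

$$
\int Wu^2dR=\frac1\pi\int_0^\infty f\,\sigma\,dE,\qquad \sigma(k)=\int_0^\infty\psi^2\sin(2kR)\,dR.\tag{S9}
$$

The function $S(k)=\sigma(k)/k$ is a positive multiple of the Fourier transform of $\psi^2/R$ at momentum $2k$. It is thus proportional to $p^{-2}*\hat\psi*\hat\psi$.

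Convolution preserves the class of nonnegative, radially nonincreasing functions. Indeed, each is a positive mixture of indicator functions of balls, and the overlap of two balls decreases with their separation. Since $p^{-2}$ contains balls of every radius, $S$ is strictly decreasing.

Now let $T_2>T_1\ge0$, with Fermi functions $f_2$ and $f_1$ at equal density. Their exponents are linear in $E$, and $\int(f_2-f_1)k\,dE=0$. So $f_2-f_1$ changes sign exactly once, from negative to positive, at some $k_*$. Using the maximizer $u$ at $T_2$,

$$
\int(f_2-f_1)\sigma\,dE=\int(f_2-f_1)\,k\,[S(k)-S(k_*)]\,dE<0.
$$

Hence $\Lambda(T_2)=Q_{T_2}[u]<Q_{T_1}[u]\le\Lambda(T_1)$.

### (d) Lower bound

Take the trial functions $u_b^2=1-e^{-4bR^2}$. Expanding $u_b'^2$ in a geometric series gives

$$
\int_0^\infty u_b'^2\,dR=\tfrac12\sqrt{\pi b}\,[\zeta(3/2)-1].
$$

Writing $u_b^2/R^2=\int_0^{4b}e^{-tR^2}dt$ in Eq. (S9) gives

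$$
\sigma=2k\int_{k/2\sqrt b}^\infty\frac{\mathcal D(y)}{y^2}dy,\qquad \frac{d\sigma}{dk}=2\int_{k/2\sqrt b}^\infty\frac{\mathcal D'(y)}{y}dy,
$$

where $\mathcal D(y)=e^{-y^2}\int_0^ye^{t^2}dt$ is Dawson's integral. It follows that

$$
Q_T[u_b]=\int_0^\infty f(E)\,h(E/b)\,dE
$$

for a single positive function $h$, which vanishes at $0$ and at $\infty$.

This function has exactly one maximum. To see this, note that $\mathcal D'=1-2y\mathcal D$, so $\mathcal D''=-2\mathcal D<0$ at every critical point. Thus $\mathcal D'$ changes sign once. Consequently $d\sigma/dk$ falls from $+\infty$ to a negative minimum and then rises to zero.

For $f=e^{-E}$ one has $W=e^{-R^2}/(\sqrt\pi R)$ and $\int Wu_1^2\,dR=\ln5/(2\sqrt\pi)$. Therefore

$$
\Lambda_*\equiv\int_0^\infty e^{-E}h(E)\,dE=\frac{\ln5}{\pi[\zeta(3/2)-1]}.
$$

Since $\Lambda_*$ is an average of $h$, the difference $h-\Lambda_*$ is positive on one interval $(e_1,e_2)$ and negative outside it.

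Let $T>0$. The ratio $f(be_1)/f(be_2)$ runs from 1 to $\infty$ as $b$ runs from 0 to $\infty$. Choose $b$ so that it equals $e^{e_2-e_1}$. Some exponential $f_*(E)\propto e^{-E/b}$ then agrees with $f$ at both $be_1$ and $be_2$. Because $\ln f$ is concave, $f\ge f_*$ between these points and $f\le f_*$ outside. Thus

$$
\int_0^\infty(f-f_*)\,[h(E/b)-\Lambda_*]\,dE\ge0.
$$

The term containing $f_*$ vanishes by the definition of $\Lambda_*$. Hence $Q_T[u_b]\ge\Lambda_*T\ln(1+z)$. The case $T=0$ follows from $\Lambda(0)\ge\Lambda(T)$ on letting $T\to0$. This completes the proof of Theorem 2. ∎

## 4. Scattering length at unitarity

*Scaled potential.* Put $x=R/R_\mu$ and $w=-V/|\mu|$. Equation (2) becomes $u''=-\gamma wu$, and $w$ depends only on $x$ and $\tau$. Write

$$
w=w_0+d,\qquad w_0=(x^{-2}-1)_+.
$$

For $x\le2$, Eq. (S3) and $|g|<\pi/2$ give

$$
d=\tau\ln\left(1+e^{-|y|/\tau}\right)+O(e^{-1/\tau}),\qquad y=x^{-2}-1.\tag{S10}
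$$

For $x\ge2$, use Eq. (S2) with $\kappa_0=\tfrac34\sqrt{|\mu|}$. On this contour $|1-D|\le e^{-2v}/v^2\le4/9$, where $v=3cx/4$. Also $|f|\le[e^{(t^2/|\mu|+7/16)/\tau}-1]^{-1}$. Therefore

$$
d=O\!\left(e^{-7/(16\tau)}e^{-3cx/2}\right).\tag{S11}
$$

Differentiating in $\tau$ multiplies the bounds on these two remainders by at most $O(\tau^{-2})$.

The leading term of Eq. (S10) is even in $y$. Its integral over $y$ is $\pi^2\tau^2/6$, and its second moment is $O(\tau^4)$. Moreover $|dx/dy|=1/2$ at $x=1$. For any fixed $H$ that is $C^2$ near $x=1$ and bounded by a polynomial, it follows that

$$
\int_x^\infty d\,H\,dx'=\frac{\pi^2\tau^2}{12}H(1)+O(\tau^4),\tag{S12}
$$

uniformly for $x\le x_*$.

*Limiting solution.* The function $Y$ of Eq. (8) solves $Y''=-\gamma w_0Y$ for $x\le1$. Extend it linearly to $x>1$, which makes it a $C^2$ solution on $(0,\infty)$. Its Wronskian is ${\rm Im}(\bar YY')=s$. Hence

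$$
\vartheta'=s/|Y|^2>0,\qquad B=s/|Y'(1)|^2>0.
$$

The solution that equals 1 for $x\ge1$ is $\varphi_0={\rm Im}[Y'(1)\bar Y]/s$. Its zeros are the points $x_j$.

*Variation of constants.* For the exact solution $\varphi\to1$, define $Z=Y'\varphi-Y\varphi'$. Then

$$
\varphi=\frac{{\rm Im}(Z\bar Y)}{s},\qquad Z(x)=Y'(1)-\gamma\int_x^\infty d\,Y\varphi\,dx'.\tag{S13}
$$

Equations (S10) and (S11) give

$$
\int_0^\infty|d||Y|^2dx=O(\tau^2),\qquad \int_0^\infty|\partial_\tau d||Y|^2dx=O(\tau).
$$

By Grönwall's inequality, $Z=Y'(1)+O(\tau^2)$ and $\partial_\tau Z=O(\tau)$, uniformly in $x$. One iteration of Eq. (S13), together with Eq. (S12), gives

$$
Z(x)=Y'(1)-\frac{\pi^2\gamma\tau^2}{12}Y(1)+O(\tau^4),\qquad x\le x_*.
$$

Set $x_0=R_0/R_\mu$ and $\Phi=\arg Z(x_0)-\vartheta(x_0)$. This gives the second line of Eq. (9).

The same construction for the solution $\chi\sim x$ gives $Z_\chi=Y'(1)-Y(1)+O(\tau^2)$. Thus $Z_\chi/Z=1-A+iB+O(\tau^2)$. By Eq. (S5),

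$$
\frac{a_{\rm eff}}{R_\mu}=\frac{{\rm Im}(Z_\chi\bar Y)}{{\rm Im}(Z\bar Y)}={\rm Re}\frac{Z_\chi}{Z}+{\rm Im}\frac{Z_\chi}{Z}\,\cot\Phi,
$$

which is the first line of Eq. (9).

No resonance has $x_0>x_*$. On $[x_*,2]$ we have $\varphi=\varphi_0+O(\tau^2)>0$. For $x\ge2$, Eqs. (S4) and (S11) show that $\varphi-1$ is exponentially small.

*Uniqueness of each pole.* At fixed density and small $z$, $d\ln z/d\ln T=-\tfrac32+O(z)$. Hence $d\ln x_0/d\ln T\ge1/2$ and $d\tau/d\ln T=O(\tau^2)$. Therefore

$$
\frac{d\Phi}{d\ln T}=\left[x\,\partial_x\arg Z-\frac{sx}{|Y|^2}\right]_{x_0}\frac{d\ln x_0}{d\ln T}+O(\tau^3).
$$

For $x_0\le x_*$, the first term in brackets is exponentially small by Eqs. (S10) and (S13). The quantity $sx/|Y|^2$ has a positive lower bound on $(0,1]$. So $d\Phi/d\ln T<0$ for small $\tau$, and each pole is simple and occurs at most once.

At $z=z_0$, $x_0$ is proportional to $k_{\rm F}R_0$, so $\Phi>j\pi$ there when $k_{\rm F}R_0$ is small. On heating, $x_0$ reaches $x_*$, where $0<\Phi<\pi$. The value $j\pi$ is therefore attained. Solving $\Phi=j\pi$ gives $x_0=x_j[1+O(\tau^2)]$, which is Eq. (10). This proves Theorem 3. ∎

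*Relation to vacuum trimers.* In vacuum the potential is $-c^2/R^2$, and the bound states are $\sqrt R\,K_{is}(\sqrt{\lambda|E_j|}\,R)$. For large $j$, the small-$y$ limit of Eq. (S6), with $\nu=s$, gives

$$
\lambda|E_j|R_0^2\sim4e^{2[\arg\Gamma(1+is)-j\pi]/s}.
$$

As $\tau\to0$, Eq. (10) gives

$$
\lambda|\mu(T_j)|R_0^2\to\gamma x_j^2\sim\gamma e^{2(\Theta-j\pi)/s}.
$$

Taking ratios yields Eq. (11).
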